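\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\mathbb S}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\newcommand{\FT}{\Delta^{\circledast}}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}{Assumption}

\begin{document}

\title{Presentations for tensor categories without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of East's theorem on assembling a presentation for a category from presentations for its endomorphism monoids, and deduce his two theorems on tensor presentations. The proof uses no normal forms. It also shows that the hypothesis East identifies as the hardest to check is redundant, as is one of his families of relations.
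\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

A presentation reduces the construction of a functor to a choice of images for the generators and a check of the relations. For categories of diagrams, braids and mappings, suitable relations are often easy to guess, and the difficulty lies in proving that there are enough of them. Such proofs were given by Lehrer and Zhang for the Brauer category \cite{LZ} and by Comes for the partition category \cite{Comes}; see also \cite{Hu}. There is an older literature on the endomorphism monoids of these and related categories \cite{BDP,EastP,EastV,Gilbert,HR,KM,Lavers}.

East \cite{East} found a general way to pass from the monoids to the category. He considers a category $\C$ whose objects are natural numbers, in which each object $n$ is a retract of $n+d$, for a fixed $d$. His first main theorem presents $\C$ by adjoining generators $\lambda_n:n\to n+d$ and $\rho_n:n+d\to n$ to presentations for the endomorphism monoids $\C_n$. His second main theorem turns the result into a tensor presentation, and a variation covers certain categories with an initial object. He applies these results to a dozen categories. Clark and East \cite{CE} later applied them to wreath products, quoting a special case of the first theorem. We know of no earlier proof of that theorem other than the original.

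The original proof rewrites a path $m\to n$ into one of two normal forms, each involving a word for an element of $\C_{\max(m,n)}$. This is an induction with cases according to the last edge of the path and the normal form of what precedes it, and it is followed by a second normalisation. Whenever the path rises above $\max(m,n)$ it has to be brought down again. A separate hypothesis, condition \eqref{e:down} below, is imposed for this purpose, and East notes that it is usually the most laborious one to verify.

We go up instead. Choose an object $N$ above every vertex of the path, and pad each edge with $\rho$'s and $\lambda$'s to make it an endomorphism of $N$. Padding is multiplicative and can be undone, and each padded edge is equivalent to a word in the generators of $\C_N$. So any two paths can be compared inside a single monoid whose presentation is known. Besides being shorter, this argument needs neither \eqref{e:down} nor the relations that move generators past $\rho_n$.

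The padding map itself is not new. It is the usual way to regard morphisms between retracts as endomorphisms of a larger object, as in the idempotent completion of a category. It occurs for towers of diagram algebras in \cite{CMPX} and for split direct systems in \cite[Section 5]{CDV}, and it is analogous to the passage from a groupoid to a vertex group along a spanning tree; cf.~\cite{Higgins}. East uses it within $\C$, with $N=\max(m,n)$, and our surjectivity argument is his. He also verifies \eqref{e:down} in examples by comparing words in $\C_{n+d}$. What we add is to pad in the category defined by the presentation, with $N$ allowed to depend on the path.

Section \ref{s:C} contains the proofs, which rely on no outside results. The new argument consists of Lemma \ref{l:up} and Theorem \ref{t:1}. The deductions of the two tensor results (Theorems \ref{t:2} and \ref{t:3}) are East's, shortened by working with quotient categories. Section \ref{s:app} records the effect on his presentations for categories of diagrams, braids and vines.

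\section{Categories}\label{s:C}

After the definitions in Sections \ref{ss:pre} and \ref{ss:free}, we prove the three theorems of \cite[Sections 2.3--2.5]{East}, in the sections with the same numbers. Our assumptions are also numbered as in \cite{East}. They agree with the ones there, except that Assumption \ref{a:4} is less demanding.

\subsection{Preliminaries}\label{ss:pre}

Let $\Ob$ be $\N=\{0,1,2,\ldots\}$ or $\PP=\{1,2,3,\ldots\}$. Categories are small, have object set $\Ob$, and are identified with their sets of arrows. Arrows compose from left to right, and maps are written on the right. The set of arrows $m\to n$ of $\C$ is $\C_{m,n}$, and $\C_n=\C_{n,n}$ is a monoid with identity $\iota_n$. A \emph{morphism} of categories is a functor that fixes each object. A \emph{congruence} is an equivalence that respects composition and only relates arrows from the same hom-set.

A (strict) \emph{tensor category} also has an associative operation $\oplus$, taking $\C_{m,n}\times\C_{k,l}$ into $\C_{m+k,n+l}$, such that
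\[
\iota_m\oplus\iota_n=\iota_{m+n}
\qquad\text{and}\qquad
(a\circ b)\oplus(a'\circ b')=(a\oplus a')\circ(b\oplus b')
\]
whenever the left-hand sides are defined. The second identity is the \emph{interchange law}. If $\Ob=\N$, then $\iota_0$ is required to be neutral for $\oplus$; if $\Ob=\PP$, a summand $\iota_0$ is to be ignored. \emph{Tensor morphisms} and \emph{tensor congruences} must respect $\oplus$ as well as composition.

\subsection{Free categories and presentations}\label{ss:free}

The paths in a digraph $\Gamma$ on $\Ob$ form the free category $\Gamma^*$. A \emph{relation} is a pair $(u,v)$ of arrows from the same hom-set, often written $u=v$. A set $\Omega$ of relations generates a congruence $\Omega^\sharp$. We say that $\pres\Gamma\Omega$ is a \emph{presentation} for $\C$ via a morphism $\phi:\Gamma^*\to\C$ if $\phi$ induces an isomorphism $\Gamma^*/\Omega^\sharp\to\C$. Monoid presentations are defined likewise, using the free monoid $X^*$ on an alphabet $X$.

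The free tensor category $\FT$ on a digraph $\Delta$ consists of the terms built from edges and identities by $\circ$ and $\oplus$, modulo the tensor category axioms. A set $\Xi$ of relations generates a tensor congruence $\Xi^\sharp_\oplus$. We say that $\pres\Delta\Xi$ is a \emph{tensor presentation} for $\C$ via a tensor morphism $\Phi:\FT\to\C$ if $\Phi$ induces an isomorphism $\FT/\Xi^\sharp_\oplus\to\C$.

The following standard fact (cf.~\cite{East,Liu}) is needed only for the tensor results.

\begin{lemma}\label{l:layers}
As a category, $\FT$ is generated by the terms $x_{p,q}=\iota_p\oplus x\oplus\iota_q$, where $x$ is an edge of $\Delta$ and $p,q\in\N$.
\end{lemma}

\begin{proof}
By the interchange law, the subcategory they generate is closed under tensoring with an identity on either side. It is therefore closed under $\oplus$, since $a\oplus b=(a\oplus\iota_k)\circ(\iota_n\oplus b)$ for $a:m\to n$ and $b:k\to l$. It also contains every edge $x=x_{0,0}$.
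\end{proof}

\subsection{The first theorem: category presentations}\label{ss:first}

Fix a category $\C$ with the following three properties.

\begin{ass}\label{a:1}
For some integer $d\geq1$, the hom-set $\C_{m,n}$ is non-empty precisely when $m\equiv n\pmod d$.
\end{ass}

\begin{ass}\label{a:2}
For every $n\in\Ob$, we are given $\ol\lambda_n\in\C_{n,n+d}$ and $\ol\rho_n\in\C_{n+d,n}$ with $\ol\lambda_n\ol\rho_n=\iota_n$.
\end{ass}

\begin{ass}\label{a:3}
For every $n\in\Ob$, we are given a presentation $\pres{X_n}{R_n}$ for the monoid $\C_n$ via $\phi_n:X_n^*\to\C_n$. The alphabets $X_n$ are pairwise disjoint.
\end{ass}

Let $\Gamma$ be the digraph on $\Ob$ that has, for each $n$, a loop at $n$ for every $x\in X_n$, and two further edges
\[
\lambda_n:n\to n+d \qquad\text{and}\qquad \rho_n:n+d\to n.
\]
Let $\phi:\Gamma^*\to\C:w\mapsto\ol w$ be the morphism that extends every $\phi_n$ and sends $\lambda_n,\rho_n$ to $\ol\lambda_n,\ol\rho_n$.

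\begin{ass}\label{a:4}
We are given a set $\Omega$ of relations over $\Gamma$ such that, with ${\sim}=\Omega^\sharp$, the following hold for all $n\in\Ob$:
\begin{enumerate}
\item\label{4i} $\ol u=\ol v$ for all $(u,v)\in\Omega$;
\item\label{4ii} $u\sim v$ for all $(u,v)\in R_n$;
\item\label{4iii} $\lambda_n\rho_n\sim\iota_n$;
\item\label{4iv} for each $x\in X_n\cup\{\iota_n\}$, the path $\rho_nx\lambda_n$ is $\sim$-equivalent to a word over $X_{n+d}$.
\end{enumerate}
\end{ass}

\begin{rem}\label{r:compare}
Assumption 4 of \cite{East} consists of \ref{4i} and three further requirements, for each $n$. First, $\Omega$ contains $R_n$ and relations
\begin{equation}\label{e:keep}
\lambda_n\rho_n=\iota_n,\qquad \rho_n\lambda_n=w_n,\qquad x\lambda_n=\lambda_nx_+\quad(x\in X_n),
\end{equation}
for some words $w_n,x_+\in X_{n+d}^*$. Second, it contains relations
\begin{equation}\label{e:drop}
\rho_nx=x^+\rho_n\quad(x\in X_n),
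\end{equation}
for some words $x^+\in X_{n+d}^*$. Third,
\begin{equation}\label{e:down}
\text{for every $w\in X_{n+d}^*$ there is $u\in X_n^*$ with $\lambda_nw\rho_n\sim u$.}
\end{equation}
The first requirement alone gives \ref{4ii}--\ref{4iv}, because $\rho_n\lambda_n\sim w_n$ and $\rho_nx\lambda_n\sim\rho_n\lambda_nx_+\sim w_nx_+$. So our three theorems contain those of \cite{East}.
\end{rem}

We now work in the quotient $\D=\Gamma^*/{\sim}$, using the same symbol for a path and its class. By \ref{4i}, $\phi$ induces a morphism $\psi:\D\to\C$, and we must show that it is bijective. Let $M_n$ be the submonoid of $\D_n$ generated by $X_n$. By Assumption \ref{a:3} and \ref{4ii}, every element of $\C_n$ is represented by a word over $X_n$, and any two such words are equal in $\D$. That is,
\begin{equation}\label{e:local}
\text{$\psi$ maps $M_n$ bijectively onto $\C_n$.}
\end{equation}

For $N\geq n$ with $N\equiv n\pmod d$, put
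\[
\lambda_{n,N}=\lambda_n\lambda_{n+d}\cdots\lambda_{N-d}
\qquad\text{and}\qquad
\rho_{N,n}=\rho_{N-d}\cdots\rho_{n+d}\rho_n,
\]
both being $\iota_n$ if $N=n$. By \ref{4iii} we have $\lambda_{n,N}\rho_{N,n}=\iota_n$. The \emph{padding} of $a\in\D_{m,n}$ at level $N$ is
\[
a^{(N)}=\rho_{N,m}\,a\,\lambda_{n,N}\in\D_N.
\]
Whenever we use this notation, it is understood that $N\geq m,n$ and $N\equiv m\equiv n\pmod d$. Cancelling the products $\lambda_{n,N}\rho_{N,n}$ and $\lambda_{m,N}\rho_{N,m}$, we see that padding is multiplicative and can be undone:
\begin{equation}\label{e:pad}
a^{(N)}b^{(N)}=(ab)^{(N)}
\qquad\text{and}\qquad
\lambda_{m,N}\,a^{(N)}\rho_{N,n}=a
\qquad\text{for $a\in\D_{m,n}$ and $b\in\D_{n,k}$.}
\end{equation}

\begin{lemma}\label{l:up}
If $a\in\D$, then $a^{(N)}\in M_N$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
The map $b\mapsto b^{(N+d)}=\rho_Nb\lambda_N$ is multiplicative on $\D_N$, and by \ref{4iv} it sends $X_N\cup\{\iota_N\}$ into $M_{N+d}$. Hence $\rho_NM_N\lambda_N\subseteq M_{N+d}$. Since $a^{(N+d)}=\rho_Na^{(N)}\lambda_N$, it follows that if $a^{(N)}\in M_N$ holds at one level, then it holds at all higher levels.

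The lemma is therefore true for identities and edges, because
\[
x^{(n)}=x\in M_n\quad\text{for $x\in X_n\cup\{\iota_n\}$,}
\qquad\text{and}\qquad
\lambda_n^{(n+d)}=\rho_n^{(n+d)}=\rho_n\lambda_n\in M_{n+d}.
\]
Every element of $\D$ is a finite product of these, and padding is multiplicative.
\end{proof}

\begin{thm}\label{t:1}
If Assumptions \ref{a:1}--\ref{a:4} hold, then $\pres\Gamma\Omega$ is a presentation for $\C$ via $\phi$.
\end{thm}

\begin{proof}
Suppose $a,b\in\D_{m,n}$ and $a\psi=b\psi$. By Lemma \ref{l:up}, we may choose $N$ with $a^{(N)},b^{(N)}\in M_N$. These paddings have the same image under $\psi$, so they are equal by \eqref{e:local}. Then $a=b$ by \eqref{e:pad}. Thus $\psi$ is injective.

Now let $c\in\C_{m,n}$, so that $m\equiv n\pmod d$, and put $N=\max(m,n)$. By \eqref{e:local}, some $e\in M_N$ has $e\psi=\ol\rho_{N,m}\,c\,\ol\lambda_{n,N}$. Then $(\lambda_{m,N}\,e\,\rho_{N,n})\psi=c$. Thus $\psi$ is surjective.
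\end{proof}

\begin{rem}\label{r:redundant}
By Theorem \ref{t:1} and Remark \ref{r:compare}, the sets $R_n$ and the relations \eqref{e:keep} present $\C$ as soon as the latter hold in $\C$. Suitable words always exist: let $w_n$ represent $\ol\rho_n\ol\lambda_n$, and let $x_+$ represent $\ol\rho_n\ol x\,\ol\lambda_n$. So the relations \eqref{e:drop} may be deleted from East's presentation.

Condition \eqref{e:down} is now a consequence of the theorem. Indeed, $\ol{\lambda_nw\rho_n}$ lies in $\C_n$, so it equals $\ol u$ for some $u\in X_n^*$, and then $\lambda_nw\rho_n\sim u$. The same reasoning shows that any presentation $\pres\Gamma\Omega$ for $\C$ via $\phi$ satisfies \ref{4iv}, and it clearly satisfies \ref{4i}--\ref{4iii}. Thus, given Assumptions \ref{a:1}--\ref{a:3}, our Assumption \ref{a:4} is necessary as well as sufficient.
\end{rem}

\subsection{The second theorem: tensor presentations}\label{ss:second}

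We keep Assumptions \ref{a:1}--\ref{a:4}, and the isomorphism $\psi:\D\to\C$, and add two more assumptions.

\begin{ass}\label{a:5}
The category $\C$ is a tensor category.
\end{ass}

\begin{ass}\label{a:6}
We are given a digraph $\Delta$ on $\Ob$, a set $\Xi$ of relations in $\FT$, a tensor morphism $\Phi:\FT\to\C$, and a functor $\Gamma^*\to\FT:w\mapsto\wh w$ that fixes objects. With ${\approx}=\Xi^\sharp_\oplus$, they satisfy:
\begin{enumerate}
\item\label{6i} $u\Phi=v\Phi$ for all $(u,v)\in\Xi$;
\item\label{6ii} $\wh x\Phi=x\phi$ for every edge $x$ of $\Gamma$;
\item\label{6iii} for every edge $x$ of $\Delta$ and all $p,q\in\N$, there is $w\in\Gamma^*$ with $x_{p,q}\approx\wh w$;
\item\label{6iv} $\wh u\approx\wh v$ for all $(u,v)\in\Omega$.
\end{enumerate}
\end{ass}

\begin{thm}\label{t:2}
If Assumptions \ref{a:1}--\ref{a:6} hold, then $\pres\Delta\Xi$ is a tensor presentation for $\C$ via $\Phi$.
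\end{thm}

\begin{proof}
Put $\E=\FT/{\approx}$. By parts \ref{6iv} and \ref{6i} of Assumption \ref{a:6}, the maps $w\mapsto\wh w$ and $\Phi$ induce morphisms
\[
\D\xrightarrow{\ \Theta\ }\E\xrightarrow{\ \Psi\ }\C.
\]
Their composite is $\psi$ by \ref{6ii}, so $\Theta$ is injective by Theorem \ref{t:1}. It is surjective by \ref{6iii} and Lemma \ref{l:layers}. Hence $\Psi=\Theta^{-1}\psi$ is an isomorphism.
\end{proof}

\subsection{A variation: categories with an initial object}\label{ss:third}

The last general result is designed for categories such as that of all mappings $\{1,\ldots,m\}\to\{1,\ldots,n\}$, in which no arrow leads from a positive object to $0$. The next two assumptions replace the previous ones.

\begin{ass}\label{a:7}
The category $\C$ is a tensor category over $\N$, with $|\C_{0,n}|=1$ for all $n\geq0$ and $\C_{m,0}=\varnothing$ for all $m\geq1$. Its full subcategory $\C^+$ on the objects $\PP$ satisfies Assumptions \ref{a:1}--\ref{a:4}, with $d=1$.
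\end{ass}

The symbols $\Gamma$, $\Omega$, $\phi$, $\D$ and $\psi$ now refer to $\C^+$.

\begin{ass}\label{a:8}
We are given $\Delta$, $\Xi$, $\Phi$ and $w\mapsto\wh w$ as in Assumption \ref{a:6}, where $\Delta$ has vertex set $\N$, with the following changes:
\begin{enumerate}
\item $\Delta$ has exactly one edge $Y$ with source $0$, and its target is $1$;
\item Assumption \ref{a:6}\ref{6iii} is not required for the term $Y_{0,0}=Y$;
\item\label{8iii} $Y^{\oplus k}\circ x\approx Y^{\oplus l}$ for every other edge $x:k\to l$ of $\Delta$.
\end{enumerate}
Here $Y^{\oplus n}=Y\oplus\cdots\oplus Y$ has $n$ summands, and $Y^{\oplus0}=\iota_0$.
\end{ass}

\begin{thm}\label{t:3}
If Assumptions \ref{a:7} and \ref{a:8} hold, then $\pres\Delta\Xi$ is a tensor presentation for $\C$ via $\Phi$.
\end{thm}

\begin{proof}
Define $\E$, $\Theta$ and $\Psi$ as in the previous proof, and let $\E^+$ be the full subcategory of $\E$ on $\PP$. For $m\geq1$ the set $\E_{m,0}$ is empty, since $\Psi$ maps it into $\C_{m,0}$. So a product of terms $x_{p,q}$ that starts at a positive object never visits $0$, and has no factor $Y_{0,0}$. The previous proof therefore applies to $\D\to\E^+\to\C^+$, and shows that $\Psi$ maps $\E^+$ bijectively onto $\C^+$.

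It remains to show that the class $y_n$ of $Y^{\oplus n}$ is the only element of $\E_{0,n}$. For every edge $x:k\to l$ we have $y_k\circ x=y_l$; this is trivial for $x=Y$, and is Assumption \ref{a:8}\ref{8iii} otherwise. By the interchange law,
\[
y_{p+k+q}\circ x_{p,q}=y_p\oplus(y_k\circ x)\oplus y_q=y_{p+l+q}.
\]
Lemma \ref{l:layers} now gives $y_m\circ a=y_n$ for every $a\in\E_{m,n}$. When $m=0$, this says that $a=y_n$.
\end{proof}

\section{Categories of diagrams, braids and vines}\label{s:app}

We finish by explaining what Theorem \ref{t:1} saves in the six category presentations written out in \cite[Sections 3 and 4]{East}. These concern the partition, Brauer, Temperley--Lieb, partial vine and partial braid categories, and the part $\mathcal V^+$ of the vine category $\mathcal V$ on the positive objects. We use the definitions and the generators $\theta_{i;n}\in X_n$ from that paper. As there, the monoid presentations $\pres{X_n}{R_n}$ are input data, and their sources are shown in the table.

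\begin{center}
\begin{tabular}{|l|c|c|c|l|}
\hline
Category & $d$ & $\pres{X_n}{R_n}$ & $w_n$ & Redundant relations in \cite{East}\\
\hline
Partition & $1$ & \cite{HR,EastP} & $\varepsilon_{n+1;n+1}$ & second part of (P9)\\
Brauer & $2$ & \cite{KM} & $\tau_{n+1;n+2}$ & second part of (B5)\\
Temperley--Lieb & $2$ & \cite{BDP} & $\tau_{n+1;n+2}$ & last part of (TL2)\\
Partial vine & $1$ & \cite{EastV} & $\varepsilon_{n+1;n+1}$ & second part of (PV15)\\
Partial braid & $1$ & \cite{Gilbert} & $\varepsilon_{n+1;n+1}$ & second part of (IB5)\\
$\mathcal V^+$ & $1$ & \cite{Lavers} & $\mu_{n;n+1}$ & (V12) and (V13)\\
\hline
\end{tabular}
\end{center}

We need only the following features of the definitions. In every case $\ol\theta_{i;n+d}=\ol\theta_{i;n}\oplus\iota_d$ and $\ol\lambda_n=\iota_n\oplus y$, where $y$ is the unique arrow $0\to d$ (taken in $\mathcal V$, in the last case).
\begin{itemize}
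\item In the first five cases, $\ol\rho_n=\iota_n\oplus z$ and $\ol w_n=\iota_n\oplus(z\circ y)$, where $z$ is the unique arrow $d\to0$. Here $y\circ z=\iota_0$.
\item In the last case, $\ol\rho_n=\iota_{n-1}\oplus v$ and $\ol w_n=\iota_{n-1}\oplus v\oplus y$, where $v:2\to1$ merges two strings. Here $(\iota_1\oplus y)\circ v=\iota_1$.
\end{itemize}

\begin{thm}\label{t:app}
Each category in the table is presented, via $\phi$, by the relations $\bigcup_nR_n$ together with
\[
\lambda_n\rho_n=\iota_n,\qquad \rho_n\lambda_n=w_n,\qquad \theta_{i;n}\lambda_n=\lambda_n\theta_{i;n+d}
\qquad(n\in\Ob,\ \theta_{i;n}\in X_n).
\]
\end{thm}

\begin{proof}
By Remark \ref{r:redundant}, we only have to see that these relations hold in the category. The first two follow by applying the interchange law to the descriptions above. For the third, any endomorphism $a$ of $n$ satisfies
\[
a\circ(\iota_n\oplus y)=a\oplus y=(\iota_n\oplus y)\circ(a\oplus\iota_d).\qedhere
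\]
\end{proof}

\begin{rem}
The arguments in \cite{East} that establish \eqref{e:down} by deleting blocks or strings are thus unnecessary. To pass to a particular tensor presentation, one must still verify Assumption \ref{a:6} or \ref{a:8}. We have not changed those calculations, except that the relations in the last column of the table no longer need to be checked.
\end{rem}

\end{document}
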